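\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
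\newcommand{\atm}{\mathrm{a}}
\newcommand{\ocn}{\mathrm{o}}
\newcommand{\nH}{\nabla_{\mathrm{H}}}
\newcommand{\DH}{\Delta_{\mathrm{H}}}
\newcommand{\dvH}{\operatorname{div}_{\mathrm{H}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Exact decay rates for the CAO-system]{Exact decay rates for the CAO-system: Asymptotic profiles and the manifold of fast solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q86, 35Q35, 35B40, 37L10}
\keywords{CAO-problem, primitive equations, nonlinear interface conditions, slow-fast alternative, backward uniqueness, generic decay rates}

\begin{document}

\begin{abstract}
We determine the exact rates at which solutions of the coupled atmosphere-ocean system approach equilibrium. Binz recently proved the rates $t^{-1}$ for the velocity, $t^{-3/2}$ for its gradient and for the vertical velocity, and $t^{-2}$ for the pressure gradient. We show that the gradient decays like $t^{-2}$, and that the vertical velocity and the pressure gradient decay like $t^{-1-\gamma}\e^{-t}$, where $\gamma\geq0$ is an explicit function of the limiting wind direction. These rates are attained on an open and dense set of $\rH^1$-data. Every non-stationary solution either follows an explicit algebraic profile or decays exponentially. The data of the second kind, together with the equilibria, form a closed $\rC^1$-submanifold of codimension two. No smallness is assumed, and the decay estimates extend to weak solutions of finite energy and to the $\rL^p$-$\rL^q$-scale.
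\end{abstract}

\maketitle

\section{Introduction}

The \emph{coupled atmosphere-ocean system} (CAO-system) of Lions, Temam and Wang \cite{LTW93,LTW95} consists of two primitive equations which interact through a drag law at a flat interface. Let $\T^2=(\R/2\pi\Z)^2$, $I^\atm=(p_a,p_s)$ and $I^\ocn=(-h,0)$, where $0<p_a<p_s$ and $h>0$. We treat both layers at once on the disjoint union $\Omega=\T^2\times I$, $I=I^\atm\sqcup I^\ocn$, with variables $(x,\zeta)$. Put $\kappa=\zeta^2$ on $I^\atm$ and $\kappa=1$ on $I^\ocn$. The horizontal velocity $v=(v^\atm,v^\ocn)$, the vertical velocity $w$ and the pressure $\pi$ (the geopotential in the atmosphere) solve
\begin{equation}\label{eq:CAO}\tag{CAO}
\left\{\begin{aligned}
\partial_tv+v\cdot\nH v+w\,\partial_\zeta v+\nH\pi&=\DH v+\partial_\zeta(\kappa\,\partial_\zeta v),\\
\dvH v+\partial_\zeta w=0,\qquad\partial_\zeta\pi&=0
\end{aligned}\right.
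\end{equation}
in $\Omega$, with $w=0$ on $\partial\Omega$. Writing $[v]:=v^\atm|_{\zeta=p_s}-v^\ocn|_{\zeta=0}$ and $g(\xi):=|\xi|\xi$, the \emph{wind-driven boundary conditions} are
\begin{equation}\label{eq:bc}
\partial_\zeta v^\atm|_{p_a}=0,\qquad\partial_\zeta v^\ocn|_{-h}=0,\qquad
-p_s^2\,\partial_\zeta v^\atm|_{p_s}=\partial_\zeta v^\ocn|_{0}=p_s\,g([v]).
\end{equation}

For a single layer, global strong well-posedness is due to Cao and Titi \cite{CT07}, and exponential convergence to equilibrium is shown in \cite{HK16,Bin25}. For the coupled system, weak solutions were constructed in \cite{LTW93,LTW95} and global strong solutions by Binz, Brandt, Hieber and Z\"ochling \cite{BBHZ25}; a version with a compressible atmosphere is treated in \cite{Zoe26}. The long-term behaviour was first studied by Binz \cite{Bin26}, who showed that the degeneracy of $g$ at the origin leads to polynomial rates. The purpose of this article is to find the exact rates and profiles, and to decide for which data they occur.

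\subsection{Main results}

Let $\bar v$ be the vertical average of $v$ in each layer, and let
\[
H:=\{v\in\rL^2(\Omega;\R^2):\dvH\bar v=0\},\qquad V:=H\cap\rH^1(\Omega;\R^2).
\]
We rely on the following case of \cite[Theorem 3.1]{BBHZ25}.

\begin{theoremA}[Global strong well-posedness, \cite{BBHZ25}]\label{thm:A}
For each $v_0\in V$ the system \eqref{eq:CAO}, \eqref{eq:bc} has a unique solution $v(t)=S_tv_0$ which belongs to $\rH^1(0,T;H)\cap\rL^2(0,T;\rH^2)\cap\rC([0,T];V)$ for all $T>0$.
\end{theoremA}

The equilibria are the constants, and the mean $c:=|\Omega|^{-1}\int_\Omega v_0$ is conserved. The main theorem of \cite{Bin26} states that
\begin{equation}\label{eq:Binz}
\|v-c\|_{\rL^2}=O(t^{-1}),\qquad\|\nabla v\|_{\rL^2}+\|w\|_{\rL^2}=O(t^{-3/2}),\qquad\|\nH\pi\|_{\rL^2}=O(t^{-2}),
\end{equation}
with constants depending on $v_0\in V$.

Our first result improves every rate in \eqref{eq:Binz} except the first, which is sharp. It holds in stronger norms, with constants independent of the data, and for weak solutions in the sense of Leray and Hopf (see Section~\ref{ssec:weak}). We denote by $\Pi v$ the function which equals, in each layer, the mean of $v$ over that layer.

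\begin{theoremA}[Universal decay estimates]\label{thm:B}
There is a constant $C=C(p_a,p_s,h)$ such that every weak solution with datum $v_0\in H$ is strong for $t\geq T_0:=C\log(2+\|v_0-c\|_{\rL^2})$, and satisfies for these $t$
\begin{gather*}
\|v(t)-c\|_{\rC^{2,1/5}}\leq Ct^{-1},\qquad\|v(t)-\Pi v(t)\|_{\rC^{2,1/5}}\leq Ct^{-2},\\
\|\nH v(t)\|_{\rL^\infty}+t\,\|w(t)\|_{\rL^\infty}+t\,\|\nH\pi(t)\|_{\rL^\infty}\leq C\e^{-(t-T_0)}.
\end{gather*}
In particular $\|\nabla v(t)\|_{\rL^\infty}\leq Ct^{-2}$.
\end{theoremA}

To describe the profiles, let $\ell_\atm=p_s-p_a$, $\ell_\ocn=h$ and
\[
\beta:=\frac{p_s}{\ell_\atm}+\frac{p_s}{\ell_\ocn}>1,\qquad
\theta_\atm:=\frac{\ell_\ocn}{\ell_\atm+\ell_\ocn},\qquad\theta_\ocn:=\frac{\ell_\atm}{\ell_\atm+\ell_\ocn}.
\]
Let $\chi:=\theta_\atm$ on $I^\atm$ and $\chi:=-\theta_\ocn$ on $I^\ocn$. Let $\psi\colon I\to\R$ have mean zero on each interval and satisfy
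\[
\kappa\psi'=p_s\frac{\zeta-p_a}{\ell_\atm}\ \text{ on }I^\atm,\qquad
\kappa\psi'=-p_s\frac{\zeta+h}{\ell_\ocn}\ \text{ on }I^\ocn,
\]
and put $\sigma:=[\psi]=p_s^{-1}\int_I\kappa|\psi'|^2>0$. Finally, $A$ is the operator $-\DH-\partial_\zeta\kappa\partial_\zeta$ in $H$ with homogeneous Neumann conditions.

\begin{theoremA}[Classification of solutions]\label{thm:C}
If $v_0\in V$ is not an equilibrium, then exactly one of the following holds in $\rC^2(\overline\Omega)$ as $t\to\infty$.
\begin{enumerate}[(i)]
\item \emph{Slow solutions.} There are a unit vector $\omega\in\R^2$ and $K\in\R$ such that
\[
v(t)=c+\left(\frac{\chi}{\beta t}+\frac{(2\sigma\log t+K)\chi-\psi}{\beta^2t^2}\right)\omega+o(t^{-2}).
\]
\item \emph{Fast solutions.} There are an eigenvalue $\lambda>0$ of $A$ and a corresponding eigenfunction $\varphi\neq0$ such that $\e^{\lambda t}\bigl(v(t,x+ct,\zeta)-c\bigr)\to\varphi$.
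\end{enumerate}
The set $\cF$ consisting of the equilibria and the data of fast solutions is a closed $\rC^1$-submanifold of $V$ of codimension two. In particular, the data of slow solutions are open and dense in $V$.
\end{theoremA}

Thus $t^2\partial_\zeta v\to-\beta^{-2}\psi'\omega\neq0$ for all data outside $\cF$. The same alternative applies to every weak solution which is not eventually constant.

The slow profile does not depend on $x$, so it does not determine $\nH v$, $w$ or $\nH\pi$. Their rates depend on the wind direction $\omega$. For $\xi\in[-1,1]$ put $\varrho=2-\xi^2$, $s=\xi/\beta$ and
\begin{equation}\label{eq:mu}
\mu(\xi):=\frac12\Bigl(\varrho+\ii(\theta_\atm-\theta_\ocn)s-\sqrt{\varrho^2-s^2+2\ii(\theta_\atm-\theta_\ocn)\varrho s}\,\Bigr),
\qquad\gamma(\omega):=\min_{j=1,2}\Re\mu(\omega_j),
\end{equation}
with the principal square root. We shall see that $\gamma(\omega)\geq0$, with equality if and only if $\omega_1\omega_2=0$.

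\begin{theoremA}[Exact decay of the eddies]\label{thm:D}
Every slow solution satisfies
\[
\|\nH v\|_{\rL^\infty}+t\,\|w\|_{\rL^\infty}+t\,\|\nH\pi\|_{\rL^\infty}=O\bigl(t^{-\gamma(\omega)}\e^{-t}\bigr).
\]
For all $v_0$ in an open and dense subset of $V$, the solution is slow and, for $1\leq q\leq\infty$ and $t\to\infty$,
\begin{gather*}
\|v-c\|_{\rL^q}\asymp t^{-1},\qquad\|\nabla v\|_{\rL^q}\asymp t^{-2},\qquad\|\nH v\|_{\rL^q}\asymp t^{-\gamma(\omega)}\e^{-t},\\
\|w\|_{\rL^q}\asymp\|\nH\pi\|_{\rL^q}\asymp t^{-1-\gamma(\omega)}\e^{-t}.
\end{gather*}
\end{theoremA}

Here $\asymp$ means that the quotient stays between two positive constants.

\subsection{Main challenges, new contributions and open problems}

The gradient rate $t^{-3/2}$ is called optimal in \cite{Bin26}. Theorem~\ref{thm:B} shows that it is never attained. The bound $t^{-3}$ for the dissipation, from which it is deduced there, is indeed sharp, but it is attained by the interface term alone.

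Two problems are left open in \cite{Bin26}. The first asks whether $v-\Pi v$ decays faster than \eqref{eq:Binz} predicts. It does, although outside $\cF$ the rate is exactly $t^{-2}$ and not exponential. The second asks for an extension to the $\rL^p$-$\rL^q$-scale, which is given in Corollary~\ref{cor:pq}.

The model for Theorem~\ref{thm:C} is the slow-fast alternative of Ghisi, Gobbino and Haraux \cite{GGH14}, who also observed that the range component of a slow solution is of higher order. Their nonlinearities map $V$ into $H$, which fails here for both the advection and the interface term. For a scalar heat equation they showed by comparison arguments that the fast data form a graph of codimension one \cite{GGH16}. No comparison principle is available for \eqref{eq:CAO}. The manifold $\cF$ is also an analogue of the nonlinear spectral manifolds of Foias and Saut \cite{FS84}.

As in Henry \cite{Hen81}, we pass from local to global statements by backward uniqueness for the adjoint linearization. The main difficulty is to do so up to $t=0$, since $V$ is a critical space, the boundary conditions depend on time, and $g$ is only $\rC^{1,1}$.

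We do not classify the eddy rates of the non-generic slow solutions, and, as in \cite{Bin26}, the Coriolis force is not included.

\subsection{A reduced model and the main ideas of the proof}

Let $c=0$. Then $\Pi v=\chi m$, where $m(t)\in\R^2$ is the difference of the two layer means. To leading order $m'=-\beta|m|m$, so that $m\sim\omega/(\beta t)$. The stress $g(m)$ is of size $t^{-2}$, and it sustains the shear $-\psi g(m)$. The $x$-dependent modes feel a drift and a friction, both of size $t^{-1}$. These are just not integrable, and so they correct the viscous rate $\e^{-t}$ by a power of $t$.

To justify this picture, we move the interface condition into the equation and obtain a semilinear problem in $\rH^{6/5}$. Galilean invariance converts differentiability with respect to the data into horizontal regularity. All genericity statements come from one fact: the linearized flow has dense range.

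\subsection{Structure of the article}

Section~\ref{sec:prelim} sets up the semilinear formulation. Section~\ref{sec:dyn} treats the regularity of the semi-flow, weak solutions and the linearized flow. Theorems~\ref{thm:B}--\ref{thm:D} are proved in Section~\ref{sec:asy}, which ends with the $\rL^p$-$\rL^q$-scale and two examples.

\section{Preliminaries}\label{sec:prelim}

We give $\T^2$ total measure one and write $\langle f\rangle=\int_{\T^2}f$. The norm and the scalar product of $H$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We abbreviate $\rL^p(I;\rL^q(\T^2))$ by $\rL^p_\zeta\rL^q_x$, and similarly for Sobolev spaces. Let $w(u):=-\int^\zeta\dvH u$, the integral starting at the lower end of the layer, and
\[
a(u,\varphi):=\int_\Omega\nH u:\nH\varphi+\kappa\,\partial_\zeta u\cdot\partial_\zeta\varphi,\qquad
b(u,v,\varphi):=\int_\Omega\bigl(u\cdot\nH v+w(u)\partial_\zeta v\bigr)\cdot\varphi .
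\]
For $u\in V$ the form $b(u,\cdot,\cdot)$ is skew-symmetric.

The operator $A$ is associated with the form $a$ on $V$. It is self-adjoint with compact resolvent, and $\Pi$ is the orthogonal projection onto its kernel. Its eigenvalues are sums of $|k|^2$, $k\in\Z^2$, and a Neumann eigenvalue of $-\partial_\zeta\kappa\partial_\zeta$. Let $\lambda_1$ be the least positive one, and let $V_s$ be the Hilbert scale with norms $\|(1+A)^{s/2}\cdot\|$.

Put $Q:=\nH\DH^{-1}\dvH$. The projection $v\mapsto v-Q\bar v$ onto $H$ commutes with the Neumann operator in $\rL^2$. Hence $V_s=H\cap\rH^s$ for $0\leq s<3/2$, by the classical description of its fractional domains \cite{Gri67}. We use $V=V_1$ and
\[
X:=V_{6/5},\qquad Y:=V_{-3/5},\qquad Z:=\{u\in X:\nH u\in X\},\qquad\|u\|_Z^2:=\|u\|_X^2+\|\nH u\|_X^2 .
\]
Note that $X\hookrightarrow\rH^1_\zeta\rH^{1/5}_x$ and $Z\hookrightarrow\rH^1_\zeta\rH^{6/5}_x\hookrightarrow\rC^{0,1/5}(\overline\Omega)$. Integration by parts shows that strong solutions satisfy
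\begin{equation}\label{eq:abs}
v'+Av=F(v),\qquad F(v)(\varphi):=-b(v,v,\varphi)-p_s\bigl\langle g([v])\cdot[\varphi]\bigr\rangle .
\end{equation}

\begin{lem}[The nonlinearity]\label{lem:F}
The map $F\colon X\to Y$ is $\rC^1$ and positively homogeneous of degree two, and $\|DF(u)-DF(v)\|_{X\to Y}\leq C\|u-v\|_X$.
\end{lem}

\begin{proof}
On $\T^2$ we have $\rH^{1/5}\hookrightarrow\rL^{5/2}$ and $\rH^{3/5}\hookrightarrow\rL^5$. Thus
\[
|b(u,v,\varphi)|\leq\|(u,w(u))\|_{\rL^\infty_\zeta\rL^{5/2}_x}\|\nabla v\|_{\rL^2_\zeta\rL^{5/2}_x}\|\varphi\|_{\rL^2_\zeta\rL^5_x}\leq C\|u\|_X\|v\|_X\|\varphi\|_{V_{3/5}}.
\]
The jump $[\cdot]$ maps $V$ into $\rL^4(\T^2)$ and $V_{3/5}$ into $\rL^2(\T^2)$. The matrix $Dg(\xi)=|\xi|+\xi\otimes\xi/|\xi|$ is Lipschitz in $\xi$. So $g\colon\rL^4\to\rL^2$ is $\rC^1$ with Lipschitz derivative.
\end{proof}

The matrix $Dg$ is symmetric and nonnegative, and expanding both sides shows that
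\begin{equation}\label{eq:mono}
(g(\xi)-g(\tilde\xi))\cdot(\xi-\tilde\xi)\geq\tfrac12(|\xi|+|\tilde\xi|)\,|\xi-\tilde\xi|^2 .
\end{equation}
With $\mathsf T_yf:=f(\cdot-y,\cdot)$, uniqueness gives the symmetries
\begin{equation}\label{eq:gal}
S_t\mathsf T_y=\mathsf T_yS_t,\qquad S_t(v_0+c)=c+\mathsf T_{tc}S_tv_0\qquad(y,c\in\R^2).
\end{equation}
It therefore suffices to study the invariant subspaces $V^0\subset V$ and $X^0\subset X$ defined by $\int_\Omega v=0$. There we use the two decompositions
\[
v=\chi m+r,\quad\chi m=\Pi v,\qquad\text{and}\qquad v=U+\eta,\quad U=\langle v\rangle .
\]
We have $[\chi]=1$ and $\int_I\chi^2=p_s/\beta$. Let $\rD(v):=a(v,v)+p_s\langle|[v]|^3\rangle$ be the dissipation. Since $\|r\|_V^2\leq Ca(v,v)$ and $m=[v]-[r]$, we recover the Poincar\'e inequality of \cite{Bin26},
\begin{equation}\label{eq:poinc}
\|v\|^2\leq C\bigl(\rD(v)+\rD(v)^{2/3}\bigr),\qquad v\in V^0 .
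\end{equation}
Testing \eqref{eq:abs} with $\chi\xi$, $\xi\in\R^2$, and averaging \eqref{eq:CAO} vertically, we find
\begin{equation}\label{eq:mpi}
m'=-\beta\langle g([v])\rangle,\qquad
\nH\pi=-Q\bigl(\dvH\overline{r\otimes r}+\beta\chi\,(g([v])-g([U]))\bigr).
\end{equation}
In the second formula we used that $Q$ annihilates constants and that $\dvH\bar r=0$. An integration by parts gives
\begin{equation}\label{eq:psi}
\int_I\kappa\,\psi'f'=p_s\,[f-\bar f],\qquad f\in\rH^1(I).
\end{equation}

\begin{lem}[Elementary decay estimates]\label{lem:el}
Let $T\geq1$ and $\nu\geq0$. The following constants $C$ do not depend on $T$.
\begin{enumerate}[(a)]
\item If $z\in\rC([T,\infty);X)$ solves $z'+(A-\lambda)z=f$ in a reducing subspace on which $A-\lambda\geq2\delta>0$, then
\[
\|z(t)\|_X\leq\e^{-\delta(t-T)}\|z(T)\|_X+Ct^{-\nu}\sup_{T\leq s\leq t}s^\nu\|f(s)\|_Y .
\]
\item Let $0<\vartheta<1$. If $y\leq K$ on $[T,T+1]$ and $0\leq y(t+1)\leq\vartheta y(t)+Kt^{-\nu}$ for $t\geq T$, then $y(t)\leq CKt^{-\nu}$ for $t\geq2T$.
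\end{enumerate}
\end{lem}

\begin{proof}
For (a) use Duhamel's formula and $\|\e^{-t(A-\lambda)}\|_{Y\to X}\leq Ct^{-9/10}\e^{-\delta t}$ on the subspace. For (b) iterate. In both cases $(t/s)^\nu\leq(1+t-s)^\nu$ for $1\leq s\leq t$ gives the claim.
\end{proof}

\section{Dynamics}\label{sec:dyn}

\subsection{Regularity of the semi-flow}

The linearization along a solution $v(t)=S_tv_0$ is
\begin{equation}\label{eq:lin}
u'+Au=DF(v)u .
\end{equation}
The next proof combines the method of Fujita and Kato \cite{FK64} with Angenent's parameter trick \cite{Ang90}.

\begin{prop}[Differentiability and smoothing]\label{prop:flow}\mbox{}
\begin{enumerate}[(i)]
\item The map $(t,v_0)\mapsto S_tv_0$ from $(0,\infty)\times V$ to $X$ is $\rC^1$ with locally Lipschitz derivative.
\item The norms $\|S_tv_0\|_Z$ and $\|DS_t(v_0)\|_{V\to Z}$ are locally bounded on $(0,\infty)\times V$. The functions $DS_t(v_0)u_0$, $\partial_tv$ and $\partial_{x_j}v$ solve \eqref{eq:lin} for $t>0$.
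\item For fixed $v_0\in V$ and $t\to0$,
\[
\|v\|_X=o(t^{-1/10}),\qquad\|v\|_Z=o(t^{-3/5}),\qquad\|[\partial_tv]\|_{\rL^2}=o(t^{-1}),
\]
and $\|DS_t(v_0)u_0-u_0\|\leq Ct^{1/2}\|u_0\|_V$ for all $u_0\in V$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $T\leq1$ let $|v|_T:=\sup_{t\leq T}t^{1/10}\|v(t)\|_X$. Let $\E_T$ be the space of all $v\in\rL^{10}(0,T;X)\cap\rC((0,T];X)$ with $|v|_t\to0$ as $t\to0$, normed by $\|v\|_{\rL^{10}X}+|v|_T$. For $\lambda$ near $1$ consider
\begin{equation}\label{eq:mild}
v_\lambda=\e^{-\lambda tA}v_0+\cK_\lambda F(v_\lambda),\qquad\cK_\lambda f(t):=\lambda\int_0^t\e^{-\lambda(t-s)A}f(s)\dd s .
\end{equation}
The kernel is bounded by $C(t-s)^{-9/10}$ from $Y$ to $X$. Convolution with $t^{-9/10}$ maps $\rL^5$ to $\rL^{10}$ by the Hardy--Littlewood--Sobolev inequality, and it maps $t^{-1/5}$ to $Ct^{-1/10}$. By Lemma~\ref{lem:F}, $\cK_\lambda F$ is thus a $\rC^1$-map of $\E_T$ whose derivative vanishes at $0$ and is Lipschitz, uniformly in $T$.

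Since $\|u\|_X\leq C\|u\|_V^{4/5}\|u\|_{\rH^2}^{1/5}$, the first term in \eqref{eq:mild} is bounded in $\E_T$ by $C\|v_0\|_V$. By density its norm tends to $0$ with $T$, uniformly on compact subsets of $V$. Both terms are smooth in $\lambda$, because $(tA)^j\e^{-\lambda tA}$ obeys the same bounds as $\e^{-tA}$. For small $T$ the uniform contraction principle therefore gives a solution $v_\lambda\in\E_T$, which locally is a $\rC^{1,1}$-function of $(\lambda,v_0)$.

The function $S_{\lambda t}v_0$ also lies in $\rL^{10}(0,T;X)$ and solves \eqref{eq:mild}. The $\rL^{10}$-estimate on short consecutive intervals shows that it equals $v_\lambda$. This proves (i) for small $t$. The general case follows by composition, since finite pieces of an orbit are compact in $V$.

(ii) By \eqref{eq:gal}, $DS_t(v_0+c)u_0=\mathsf T_{tc}DS_t(v_0)u_0$. Hence (i) gives
\[
\|(\mathsf T_{tc}-1)DS_t(v_0)u_0\|_X\leq C|c|\,\|u_0\|_V,\qquad\|(\mathsf T_{tc}-1)S_tv_0\|_X\leq C|c|
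\]
for small $c$. These bounds on difference quotients are the claimed bounds in $Z$. For the last assertion differentiate \eqref{eq:mild} in $v_0$, and the identity $\mathsf T_yv(t+s)=S_t\mathsf T_yv(s)$ in $s$ and $y$.

(iii) The first bound holds since $v\in\E_T$. By \eqref{eq:gal}, the function $z:=DS_t(v_0)c-c$ equals $-t\,c\cdot\nH v$. As $DF(v)c=-c\cdot\nH v$, it solves $z=\cK_1(DF(v)z)-\cK_1(c\cdot\nH v)$. Now $\|\nH v\|_{V_{1/5}}\leq C\|v\|_X$ and $\|\e^{-tA}\|_{V_{1/5}\to X}\leq Ct^{-1/2}$. Therefore
\[
|z|_t\leq C|v|_t\,|z|_t+C|c|\,|v|_t\,t^{1/2}.
\]
So $|z|_t=o(t^{1/2})$, which is the second bound.

Next, $t\partial_tv=\partial_\lambda v_\lambda|_{\lambda=1}\in\E_T$ gives $\|\partial_tv\|_X\leq Ct^{-11/10}$, while \eqref{eq:abs} gives $\|\partial_tv\|_{V_{-4/5}}\leq Ct^{-1/5}$. Interpolation yields $\|\partial_tv\|_{V_{3/5}}\leq Ct^{-83/100}$, and the third bound follows. Finally, $u=DS_t(v_0)u_0$ satisfies $|u|_T\leq C\|u_0\|_V$, whence
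\[
\|u(t)-u_0\|\leq\|(\e^{-tA}-1)u_0\|+C\|u_0\|_V\int_0^t(t-s)^{-3/10}s^{-1/5}\dd s\leq Ct^{1/2}\|u_0\|_V.\qedhere
\]
\end{proof}

\begin{cor}[Estimates near the equilibrium]\label{cor:small}
Let $R_\tau:=S_\tau-\e^{-\tau A}$. For $1\leq\tau\leq2$ and $v_0,\tilde v_0$ in a fixed small ball around $0$ in $V$,
\begin{gather*}
\|DS_\tau(v_0)\|_{V\to Z}\leq C,\qquad\|S_\tau\tilde v_0-S_\tau v_0\|_Z\leq C\|\tilde v_0-v_0\|_V,\qquad\|\partial_\tau S_\tau v_0\|_X\leq C\|v_0\|_V,\\
\|R_\tau(v_0)\|_X\leq C\|v_0\|_V^2,\qquad\|DR_\tau(v_0)\|_{Z\to Z}\leq C\|v_0\|_Z .
\end{gather*}
\end{cor}

\begin{proof}
We have $S_\tau0=0$ and $DS_\tau(0)=\e^{-\tau A}$, so the first four bounds follow from Proposition~\ref{prop:flow}. Moreover $DR_\tau$ is Lipschitz, vanishes at $0$, and satisfies $\mathsf T_yDR_\tau(v_0)u=DR_\tau(\mathsf T_yv_0)\mathsf T_yu$. Thus $\|(\mathsf T_y-1)DR_\tau(v_0)u\|_X\leq C|y|\,\|v_0\|_Z\|u\|_Z$, which gives the last bound.
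\end{proof}

\subsection{Weak solutions}\label{ssec:weak}

A \emph{weak solution} is a weakly continuous function $v\colon[0,\infty)\to H$ with $\rD(v)\in\rL^1(0,\infty)$ and the following two properties. First,
\[
\tfrac{\mathrm d}{\mathrm dt}(v,\varphi)-(v,\varphi')+a(v,\varphi)-b(v,\varphi,v)+p_s\langle g([v])\cdot[\varphi]\rangle=0
\]
in distributions, for all smooth $\varphi$ with values in $V$. Second,
\begin{equation}\label{eq:energy}
\|v(t)\|^2+2\int_s^t\rD(v)\leq\|v(s)\|^2\qquad\text{for all }t\geq s
\end{equation}
holds for $s=0$ and for almost every $s>0$. We call these times $s$ \emph{admissible}. Strong solutions satisfy \eqref{eq:energy} with equality. Weak solutions conserve $\int_\Omega v$, and the transformation in \eqref{eq:gal} preserves the class.

\begin{lem}[Weak-strong uniqueness]\label{lem:ws}
If $s$ is admissible and $v(s)\in V$, then $v(t)=S_{t-s}v(s)$ for all $t\geq s$.
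\end{lem}

\begin{proof}
We use Serrin's classical argument. Estimate the horizontal part of $b$ in $\rL^6\times\rL^2\times\rL^3$, and the vertical part in $\rL^\infty_\zeta\rL^2_x\times\rL^2_\zeta\rL^4_x\times\rL^2_\zeta\rL^4_x$. This gives
\[
|b(f,\varphi,f)|\leq C\|\varphi\|_{\rH^{3/2}}\|f\|_V^{3/2}\|f\|^{1/2}.
\]
The space in Theorem~\ref{thm:A} embeds into $\rL^4(0,T;\rH^{3/2})$. By density, $u(t):=S_{t-s}v(s)$ may thus be used as a test function. We combine the resulting identity with the equation for $u$ tested with $v$, and with the two energy relations. By \eqref{eq:mono}, the difference $d=v-u$ satisfies
\[
\tfrac12\|d(t)\|^2+\int_s^ta(d,d)\leq-\int_s^tb(d,u,d)\leq\int_s^t\Bigl(\|d\|_V^2+C\|u\|_{\rH^{3/2}}^4\|d\|^2\Bigr).
\]
Gronwall's inequality gives $d=0$.
\end{proof}

\subsection{The linearized flow}

Fix $v_0\in V$ and $v(t)=S_tv_0$. For $t>0$ the form
\[
a_t(u,\varphi):=(u,\varphi)+a(u,\varphi)+p_s\bigl\langle Dg([v(t)])[u]\cdot[\varphi]\bigr\rangle
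\]
is symmetric, and $a_t(u,u)\geq\|u\|_V^2$. Let $\cA(t)$ be its operator, and define $N(t)$ by $(Nu,\varphi)=b(v,u,\varphi)+b(u,v,\varphi)$. Then \eqref{eq:lin} and its adjoint read
\[
u'+\cA u=u-Nu,\qquad-\varphi'+\cA\varphi=\varphi-N^*\varphi .
\]
We use the Dirichlet quotient method of Bardos and Tartar \cite{BT73}. Put $G:=\|v\|_X^{1/5}\|v\|_Z^{4/5}$.

\begin{lem}[Dirichlet quotients]\label{lem:dq}
Let $u$ solve \eqref{eq:lin} with $u(s)\in V\setminus\{0\}$ for some $s>0$. Then $u(t)\neq0$ for all $t\geq s$, and $\Lambda:=a_t(u,u)/\|u\|^2\geq1$ satisfies
\begin{equation}\label{eq:dq}
\Lambda'\leq C\bigl(\|[\partial_tv]\|_{\rL^2}+G^2\bigr)\Lambda+C\|v\|_Z^2\,\Lambda^{4/5},\qquad
\bigl|(\log\|u\|)'\bigr|\leq C(1+\|v\|_Z)\Lambda .
\end{equation}
The same holds for the adjoint equation on $(0,s]$, with $-\Lambda'$ in place of $\Lambda'$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:N}
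\|Nu\|+\|N^*u\|\leq CG\|u\|_V+C\|v\|_Z\|u\|^{1/5}\|u\|_V^{4/5}.
\end{equation}
Agmon's inequality $\|f\|_{\rL^\infty}\leq C\|f\|_{\rH^{1/5}}^{1/5}\|f\|_{\rH^{6/5}}^{4/5}$ on $\T^2$ gives
\[
\|\nabla v\|_{\rL^2_\zeta\rL^\infty_x}+\|v\|_{\rL^\infty}+\|w(v)\|_{\rL^\infty}\leq CG .
\]
This handles the skew-symmetric term $b(v,\cdot,\cdot)$ and the term $w(u)\partial_\zeta v$ in $N$. Further,
\[
\|\nH v\|_{\rL^\infty_\zeta\rL^{5/2}_x}+\|\nH\partial_\zeta v\|_{\rL^2_\zeta\rL^{5/2}_x}\leq C\|v\|_Z,\qquad
\|u\|_{\rL^2_\zeta\rL^{10}_x}\leq C\|u\|^{1/5}\|u\|_V^{4/5}.
\]
This handles $u\cdot\nH v$ and its adjoint. For the remaining term of $N^*$ we integrate by parts in $x$ and obtain
\[
\Bigl|\int_\Omega w(\varphi)\,\partial_\zeta v\cdot u\Bigr|\leq C\|\varphi\|\,\|\nH(\partial_\zeta v\cdot u)\|_{\rL^1_\zeta\rL^2_x}.
\]
The bounds above control the last factor, and \eqref{eq:N} follows.

Next, $|(a_t-a_s)(u,\varphi)|\leq C\|[v(t)-v(s)]\|_{\rL^2}\|u\|_V\|\varphi\|_V$, so $a_t$ is locally Lipschitz in $t$. For bounded, coercive, symmetric forms which are Lipschitz in time, variational solutions with datum in $V$ and right-hand side in $\rL^2(H)$ belong to $\rH^1(H)\cap\rC(V)$; see \cite[Section 4]{ADLO14}. This applies to $u$. By symmetry,
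\begin{align*}
a_t(u(t),u(t))-a_s(u(s),u(s))={}&\bigl(\cA(t)u(t)+\cA(s)u(s),\,u(t)-u(s)\bigr)\\
&+(a_t-a_s)(u(t),u(s)).
\end{align*}
Hence $a_t(u,u)$ is absolutely continuous, and its derivative differs from $2(\cA u,u')$ by at most $C\|[\partial_tv]\|_{\rL^2}\|u\|_V^2$. As long as $u\neq0$, the vector $z:=\cA u-\Lambda u$ is orthogonal to $u$, and so
\[
\|u\|^2\Lambda'\leq C\|[\partial_tv]\|_{\rL^2}\|u\|_V^2-2\|z\|^2-2(z,Nu)\leq C\|[\partial_tv]\|_{\rL^2}\|u\|_V^2+\|Nu\|^2 .
\]
With \eqref{eq:N} this is the first inequality in \eqref{eq:dq}. The second follows by testing the equation with $u$. Consequently $\Lambda$ and $\log\|u\|$ remain bounded on compact intervals, and $u$ cannot vanish. The adjoint equation is treated in the same way.
\end{proof}

The coefficients in \eqref{eq:dq} are not known to be integrable at $t=0$. In the next proof, the scale-invariant smallness in Proposition~\ref{prop:flow}(iii) takes the place of integrability.

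\begin{prop}[Dense range]\label{prop:dense}
For all $v_0\in V$ and $T>0$, the space $DS_T(v_0)V^0$ is dense in $X^0$.
\end{prop}

\begin{proof}
We first show that $DS_T(v_0)V$ is dense in $H$. Suppose that $0\neq\varphi_T\in H$ is orthogonal to it. Let $\varphi$ be the variational solution of the adjoint equation on $(0,T]$ with $\varphi(T)=\varphi_T$. Then $\varphi(s)\in V\setminus\{0\}$ for almost all $s$ near $T$, and hence for all $s\in(0,T)$ by Lemma~\ref{lem:dq}.

The pairing $(\varphi(t),DS_t(v_0)u_0)$ is constant in $t$, so it vanishes for all $u_0\in V$. Fix a small $t$ and choose $u_0=\varphi(t)$. Proposition~\ref{prop:flow}(iii) gives $\|\varphi(t)\|\leq Ct^{1/2}\|\varphi(t)\|_V$. The Dirichlet quotient of $\varphi$ therefore satisfies
\begin{equation}\label{eq:tL}
\liminf_{t\to0}\,t\Lambda(t)>0 .
\end{equation}
On the other hand, let $0<\eps<1$. By Proposition~\ref{prop:flow}(iii), \eqref{eq:dq} and $t^{-6/5}\Lambda^{4/5}\leq t^{-1}\Lambda+t^{-2}$, we have $-\Lambda'\leq\eps(t^{-1}\Lambda+t^{-2})$ for small $t$. This says $-(t^\eps\Lambda)'\leq\eps t^{\eps-2}$. Integration gives $\limsup_{t\to0}t\Lambda(t)\leq\eps/(1-\eps)$, which contradicts \eqref{eq:tL} for small $\eps$.

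Now let $f\in X$ and $0<s<T$. By Duhamel's formula and the singular Gronwall inequality, $DS_{T-s}(v(s))$ is bounded from the norm of $H$ to that of $X$, and $DS_{T-s}(v(s))f\to f$ in $X$ as $s\to T$. Approximating $f$ in $H$ by elements of $DS_s(v_0)V$, we see that $DS_T(v_0)V$ is dense in $X$. The closure of $DS_T(v_0)V^0$ thus has codimension at most two in $X$. It is contained in $X^0$, and so it equals $X^0$.
\end{proof}

\section{Asymptotics}\label{sec:asy}

By \eqref{eq:gal} we assume from now on that $c=0$.

\subsection{Universal a-priori estimates}

In this subsection $C$ depends only on $p_a,p_s,h$. The constant in $T_0=C\log(2+\|v_0\|)$ will be enlarged finitely many times without comment.

\begin{prop}[Polynomial bounds]\label{prop:poly}
Every weak solution is strong for $t\geq T_0$, and there
\[
\|v\|_Z+\|\nH v\|_Z\leq Ct^{-1},\qquad\|r\|_{\rC^{2,1/5}}+\|\partial_tv\|_Z\leq Ct^{-2}.
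\]
\end{prop}

\begin{proof}
\emph{Step 1: The energy.} Let $s$ be admissible and $l>0$. By \eqref{eq:energy} there is an admissible $s'\in(s,s+l)$ with $v(s')\in V$ and $\rD(v(s'))\leq\|v(s)\|^2/l$. For a large universal $l$, \eqref{eq:poinc} gives $\|v(s')\|^2\leq(\|v(s)\|^2+1)/4$. Iterating, we find an admissible $t_0\leq C\log(2+\|v_0\|)$ with $v(t_0)\in V$ and $\|v(t_0)\|\leq1$. By Lemma~\ref{lem:ws} the solution is strong after $t_0$.

As in \cite{Bin26}, \eqref{eq:poinc} now shows that $y=\|v\|^2$ satisfies $y'=-2\rD(v)\leq-y^{3/2}/C$. Hence $\|v\|\leq Ct^{-1}$ for $t\geq T_0$.

\emph{Step 2: Smoothing.} By \eqref{eq:energy}, each interval $(t-2,t-1)$ contains a time $s$ with $\|v(s)\|_V\leq Ct^{-1}$. Corollary~\ref{cor:small} gives $\|v(t)\|_Z\leq Ct^{-1}$. Since $\partial_{x_j}v$ and $\partial_tv$ solve \eqref{eq:lin}, it also gives
\begin{equation}\label{eq:smooth}
\|v(t)\|_Z+\|\nH v(t)\|_Z+\|\partial_tv(t)\|_Z\leq C\|v(t-2)\|_V\leq Ct^{-1}.
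\end{equation}
Apply $1-\Pi$ to the identities
\[
v(t+1)=\e^{-A}v(t)+R_1(v(t)),\qquad\partial_tv(t+1)=\bigl(\e^{-A}+DR_1(v(t))\bigr)\partial_tv(t).
\]
Both $y=\|r\|_X$ and $y=\|\partial_tr\|_Z$ then satisfy $y(t+1)\leq\e^{-\lambda_1}y(t)+Ct^{-2}$. By Lemma~\ref{lem:el}(b) they are at most $Ct^{-2}$. So is $|m'|$, by \eqref{eq:mpi}.

\emph{Step 3: H\"older norms.} For almost every $t$, the function $r(t)\in\rH^2\cap Z$ solves in each layer
\[
-\DH r-\partial_\zeta(\kappa\partial_\zeta r)+w\,\partial_\zeta r=-\partial_tv-v\cdot\nH v-\nH\pi,
\]
with the Neumann data \eqref{eq:bc}. Let $J:=\|v\|_Z+\|\nH v\|_Z\leq C$. Recall that $Z\hookrightarrow\rC^{0,1/5}$, that $Dg$ is Lipschitz and that $Q$ is bounded on $\rC^{0,1/5}(\T^2)$. Hence $\|w\|_{\rC^{0,1/5}}\leq C$ and
\[
\|v\cdot\nH v\|_{\rC^{0,1/5}}+\|\nH\pi\|_{\rC^{0,1/5}}+\|g([v])\|_{\rC^{1,1/5}}\leq CJ^2 .
\]
After adding a large multiple of $r$ to both sides, the problem is uniquely solvable both in $\rH^1$ and in $\rC^{2,1/5}$. The Schauder estimate for the Neumann problem \cite[Theorems 6.30 and 6.31]{GT01} and interpolation give
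\begin{equation}\label{eq:schauder}
\|r\|_{\rC^{2,1/5}}\leq C\bigl(\|r\|+\|\partial_tv\|_Z+J^2\bigr)\leq Ct^{-2}.
\end{equation}
By lower semicontinuity the final bound holds for all $t\geq T_0$.
\end{proof}

Let $H^\sharp:=\{u\in H:\langle u\rangle=0\}$. The least eigenvalue of $A$ on $H^\sharp$ is $1$. Its eigenspace $E$ is, after complexification, spanned by the fields
\begin{equation}\label{eq:E}
z\,k^\perp\e^{\ii k\cdot x},\qquad k\in\Z^2,\quad|k|=1,\quad z=(z_\atm,z_\ocn)\text{ constant in each layer}.
\end{equation}
Let $P$ be the orthogonal projection of $H$ onto $E$. Then $\dvH P=0$, and $A-1\geq2\delta>0$ on $(1-P)H^\sharp$.

\begin{prop}[Exponential bounds]\label{prop:exp}
For $t\geq T_0$ we have $\|\eta(t)\|\leq C\e^{-(t-T_0)}$. Moreover, if $\|\eta(t)\|\leq Kt^{-\nu}\e^{-t}$ for $t\geq T\geq T_0$, where $0\leq\nu\leq1$, then
\[
\|\nH v\|_Z+t\,\|w\|_{\rL^\infty}+t\,\|\nH\pi\|_{\rL^\infty}\leq CKt^{-\nu}\e^{-t}\qquad\text{for }t\geq2T+6 .
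\]
\end{prop}

\begin{proof}
Test \eqref{eq:abs} with $\eta$. The interface term equals $p_s\langle(g([v])-g([U]))\cdot[\eta]\rangle$, which is nonnegative. The advection term is $b(v,v,\eta)=\int_\Omega w(\eta)\,\partial_\zeta U\cdot\eta$. Since $|\partial_\zeta U|\leq Ct^{-2}$ and $\|\eta\|^2\leq a(\eta,\eta)$, we obtain
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|\eta\|^2+(1-Ct^{-2})\,a(\eta,\eta)\leq0 .
\]
The first claim follows because $t^{-2}$ is integrable.

The same inequality provides $s\in(t-3,t-2)$ with $\|\eta(s)\|_V\leq C\|\eta(t-3)\|$. The solution $S_\tau U(s)$ does not depend on $x$. With $\tau=t-1-s$, Corollary~\ref{cor:small} therefore yields
\[
\|\nH v(t)\|_Z\leq C\|\nH v(t-1)\|_X\leq C\|S_\tau v(s)-S_\tau U(s)\|_Z\leq C\|\eta(t-3)\| .
\]
By \eqref{eq:mpi} we have $\|\nH\pi\|_{\rC^{0,1/5}}\leq C\|v\|_Z\|\nH v\|_Z$, which bounds the pressure. Finally, $y(t):=\e^t\|(1-P)\partial_{x_j}v(t)\|_Z$ satisfies
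\[
y(t+1)\leq\e^{-2\delta}y(t)+CKt^{-1-\nu}\qquad(t\geq T+3),
\]
by the last bound of Corollary~\ref{cor:small}. As $\dvH v=\dvH(1-P)v$, Lemma~\ref{lem:el}(b) gives the bound for $w$.
\end{proof}

Theorem~\ref{thm:B} follows from Propositions~\ref{prop:poly} and~\ref{prop:exp}, the latter with $\nu=0$.

\subsection{Slow and fast solutions}

We call $v_0\in V^0$ \emph{slow} if $\|r(T)\|_X<\|\Pi v(T)\|_X$ for some $T\geq T_0$. The next two propositions show that this agrees with the terminology of Theorem~\ref{thm:C}. Both rest on
\begin{equation}\label{eq:step}
\|v(t+\tau)-\e^{-\tau A}v(t)\|_X\leq C\|v(t)\|_X^2\leq Ct^{-1}\|v(t)\|_X,\qquad t\geq T_0,\quad1\leq\tau\leq2 .
\end{equation}

\begin{prop}[Slow solutions]\label{prop:slow}
Slow data satisfy Theorem~\ref{thm:C}(i). They form an open subset of $V^0$, on which $\omega$ is continuous. Locally uniformly in the data, as $t\to\infty$,
\begin{equation}\label{eq:m1}
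m(t)=\frac{\omega}{\beta t}+O(t^{-3/2}).
\end{equation}
\end{prop}

\begin{proof}
Let $\rho:=\|r\|_X/\|\Pi v\|_X$. If $\rho(t)<1$, then \eqref{eq:step} gives $m(t+\tau)\neq0$ and
\begin{equation}\label{eq:cone}
\rho(t+\tau)\leq\e^{-\lambda_1}\rho(t)+C\|v(t)\|_X\leq\e^{-\lambda_1}\rho(t)+Ct^{-1}<1 .
\end{equation}
Hence $\rho<1$ on $[T+1,\infty)$. In particular, slowness is an open condition. By Lemma~\ref{lem:el}(b), $\rho\leq Ct^{-1}$ for $t\geq T_1:=2T+2$. Then \eqref{eq:mpi} gives $m'=-\beta g(m)+O(t^{-1}|m|^2)$. With $n:=m/|m|$ and $|m|\leq Ct^{-1}$, this means
\[
(1/|m|)'=\beta+O(t^{-1}),\qquad n'=O(t^{-2}),
\]
with universal constants. Thus $n=\omega+O(t^{-1})$ and $1/|m|=\beta t+O(\log t)$. Since $m(T_1)\neq0$ depends continuously on the data, \eqref{eq:m1} and the continuity of $\omega$ follow.

By \eqref{eq:psi}, $(1-\Pi)F(\chi m)=-A\psi g(m)$. Therefore $z:=r+\psi g(m)$ solves
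\[
z'+Az=(1-\Pi)\bigl(F(v)-F(\chi m)\bigr)+\psi\,Dg(m)m' .
\]
The right-hand side is $O(t^{-3})$ in $Y$, so $\|z\|_X=O(t^{-3})$ by Lemma~\ref{lem:el}(a). Hence $t^2r\to-\beta^{-2}\psi\omega$ in $X$, and also in $\rC^2$ by \eqref{eq:schauder}. Moreover $[v]=(1-\sigma|m|)m+O(t^{-3})$ in $\rL^4(\T^2)$. It follows that
\[
m'=-\beta(1-2\sigma|m|)\,g(m)+O(t^{-4}).
\]
Now $n'=O(t^{-3})$ and, by \eqref{eq:m1}, $(1/|m|)'=\beta-2\sigma t^{-1}+O(t^{-3/2})$. Thus $n=\omega+O(t^{-2})$ and $1/|m|=\beta t-2\sigma\log t-K+o(1)$ for some $K\in\R$. Inserting this into $v=\chi m+r$ gives the expansion.
\end{proof}

\begin{prop}[Fast solutions]\label{prop:fast}
Let $\vartheta:=(1+\e^{-\lambda_1})/2$. If $v_0\in V^0$ is not slow, then
\begin{equation}\label{eq:fast}
\|v(T+j)\|_X\leq2\vartheta^j\|v(T)\|_X\qquad(T\geq T_0,\ j\in\mathbb N).
\end{equation}
If in addition $v_0\neq0$, then Theorem~\ref{thm:C}(ii) holds.
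\end{prop}

\begin{proof}
We have $\|v\|_X\leq2\|r\|_X$ for all $t\geq T_0$. So \eqref{eq:step} gives $\|r(t+1)\|_X\leq\vartheta\|r(t)\|_X$, and \eqref{eq:fast} follows.

Let $v_0\neq0$. Then $v$ is not stationary, and Lemma~\ref{lem:dq} applies to $u=\partial_tv$. By Proposition~\ref{prop:poly} we have $\Lambda'\leq Ct^{-2}\Lambda$ for large $t$, so $\Lambda$ is bounded. Hence $\|\partial_tv(t)\|\geq\e^{-Kt}$ for some $K$ and all large $t$. In view of \eqref{eq:smooth} and \eqref{eq:fast}, the number
\[
\lambda:=\sup\{\nu:\|v(t)\|_X=O(\e^{-\nu t})\}
\]
is finite and positive. In particular $\|F(v)\|_Y=O(\e^{-3\lambda t/2})$.

Split $v=v_<+v_=+v_>$ according to whether the eigenvalues of $A$ are less than, equal to or greater than $\lambda$. Integrating the finitely many ordinary differential equations from $t=\infty$ gives
\[
v_<=O(\e^{-3\lambda t/2}),\qquad v_==\e^{-\lambda t}\varphi+O(\e^{-3\lambda t/2}),\qquad\varphi\in\ker(A-\lambda).
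\]
Lemma~\ref{lem:el}(a) shows that $\e^{(\lambda+\eps)t}v_>$ is bounded in $X$ for small $\eps>0$. The definition of $\lambda$ now forces $\varphi\neq0$. By \eqref{eq:smooth} and \eqref{eq:schauder}, $\e^{\lambda t}v$ is bounded in $\rC^{2,1/5}$. It therefore converges to $\varphi$ in $\rC^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The alternative has been proved, and $\cF$ is closed by Proposition~\ref{prop:slow}. Since $\cF=\R^2+(\cF\cap V^0)$, it remains to show that $\cF\cap V^0$ is a $\rC^1$-submanifold of $V^0$ of codimension two.

Near $0$ we use Irwin's construction \cite{Irw70}. Consider the Banach space of sequences $(u_j)_{j\geq0}$ in $X^0$ with norm $\sup_j\vartheta^{-j}\|u_j\|_X$. A small sequence is an orbit of $S_1$ with $(1-\Pi)u_0=r_0$ if and only if
\[
u_j=\e^{-jA}r_0+\sum_{i<j}\e^{-(j-1-i)A}(1-\Pi)R_1(u_i)-\sum_{i\geq j}\Pi R_1(u_i),\qquad j\geq0 .
\]
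We have $\e^{-\lambda_1}<\vartheta<1$, and $DR_1$ is Lipschitz with $DR_1(0)=0$. So the two sums define a $\rC^1$-map of the sequence space near $0$, with vanishing derivative at $0$. By the implicit function theorem, for small $r_0\in(1-\Pi)X$ there is exactly one solution in a fixed small ball. Moreover $\mathfrak h(r_0):=\Pi u_0\in\chi\R^2$ is a $\rC^1$-function.

Let $\Theta(u):=\Pi u-\mathfrak h((1-\Pi)u)$. Fix an open ball $\mathcal O\subset V^0$ of any size. By Proposition~\ref{prop:poly}, $S_T\mathcal O$ is as small in $X$ as we wish for large $T$. Then
\[
\cF\cap\mathcal O=\{v_0\in\mathcal O:\Theta(S_Tv_0)=0\}.
\]
Indeed, one inclusion follows from \eqref{eq:fast} and uniqueness in the sequence space. The other holds because slow solutions do not decay exponentially.

The derivative $D\Theta$ maps $X^0$ onto the plane $\chi\R^2$. By Proposition~\ref{prop:dense}, the derivative of $\Theta\circ S_T$ has dense range in this plane, and so it is onto. Thus $\Theta\circ S_T$ is a $\rC^1$-submersion on $\mathcal O$, which proves the claim.
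\end{proof}

\subsection{Decay of the eddies}

For a unit vector $\omega$ let $L_\omega:=-DF(\chi\omega/\beta)$, that is,
\[
(L_\omega u)(\varphi)=\beta^{-1}(\chi\,\omega\cdot\nH u,\varphi)+\beta^{-1}p_s\bigl\langle(1+\omega\otimes\omega)[u]\cdot[\varphi]\bigr\rangle .
\]
This operator commutes with horizontal translations. Let $M_\omega:=PL_\omega|_E$. We call $\omega$ \emph{generic} if $\omega_1\omega_2\neq0$ and $\Re\mu(\omega_1)\neq\Re\mu(\omega_2)$.

\begin{lem}[The reduced operator]\label{lem:M}
The operator $M_\omega$ has an eigenbasis which depends, locally, continuously on $\omega$. The least real part of its eigenvalues is $\gamma(\omega)\in[0,1]$, and it vanishes if and only if $\omega_1\omega_2=0$.

All but finitely many $\omega$ are generic. For these, the real part $\gamma(\omega)$ occurs for exactly two basis vectors: $\phi=z\,k^\perp\e^{\ii k\cdot x}$, with eigenvalue $\mu=\mu(k\cdot\omega)$ and $z_\atm\neq z_\ocn$, and its complex conjugate.
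\end{lem}

\begin{proof}
Fix $k$ with $|k|=1$. Put $s=k\cdot\omega/\beta$ and $\varrho=k^\perp\cdot(1+\omega\otimes\omega)k^\perp=2-(k\cdot\omega)^2$. On the coefficients $z$ in \eqref{eq:E}, $M_\omega$ acts as the matrix
\[
\begin{pmatrix}\theta_\atm(\varrho+\ii s)&-\theta_\atm\varrho\\-\theta_\ocn\varrho&\theta_\ocn(\varrho-\ii s)\end{pmatrix}.
\]
Its trace is $\varrho+\ii(\theta_\atm-\theta_\ocn)s$ and its determinant is $\theta_\atm\theta_\ocn s^2$. Its discriminant is thus the radicand in \eqref{eq:mu}, which has positive real part because $|s|<1\leq\varrho$. So the two eigenvalues have distinct real parts and are analytic in $\omega$. The one with the smaller real part is $\mu(k\cdot\omega)$, and $\Re\mu\leq\varrho/2\leq1$. Replacing $k$ by $-k$ conjugates the matrix.

For the scalar product with weights $\ell_\atm,\ell_\ocn$ we have $\Re(M_\omega z,z)=\beta^{-1}p_s\varrho\,|z_\atm-z_\ocn|^2$. The vector $(1,1)$ is an eigenvector only if $s=0$. Hence $\Re\mu(\xi)>0=\mu(0)$ for $\xi\neq0$. Finally, $\Re\mu(\omega_1)-\Re\mu(\omega_2)$ is analytic on the circle and nonzero at $(1,0)$, so it has finitely many zeros.
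\end{proof}

For generic $\omega$ we write $\phi^*_\omega(u)$ for the coefficient of $\phi$ in $Pu$ with respect to this basis. The next lemma is an asymptotic integration result in the spirit of Levinson's theorem.

\begin{lem}[Asymptotic integration]\label{lem:lev}
Let $K,\eps>0$ and $\gamma=\gamma(\omega)$. There are $T_*$ and $C$, independent of $\omega$, with the following property. Let $T\geq T_*$, $B\geq0$, and let $u\in\rC([T,\infty);X\cap H^\sharp)$ solve
\[
u'+(A-1)u+t^{-1}L_\omega u=f,\qquad\|f\|_Y\leq Kt^{-3/2}\|u\|_X+Bt^{-1-\gamma-\eps}.
\]
\begin{enumerate}[(i)]
\item We have $t^\gamma\|u(t)\|_X\leq C(T^\gamma\|u(T)\|_X+B)$ for $t\geq T$.
\item If $\omega$ is generic, then $\alpha:=\lim_{t\to\infty}t^\mu\phi_\omega^*(u(t))$ exists, and
\[
|\alpha-T^\mu\phi^*_\omega(u(T))|\leq C\bigl(T^{\gamma-1/2}\|u(T)\|_X+B\bigr).
\]
\item If moreover $B=0$, let $u_*:=2\Re(\alpha t^{-\mu}\phi)$ and $z_*:=-(\beta t)^{-1}\psi\,(1+\omega\otimes\omega)[u_*]$. Then, for some $\eps_0=\eps_0(\omega)>0$,
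\[
\|u-u_*\|_X+t\,\|(1-P)u-z_*\|_X=O(t^{-\gamma-\eps_0}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $z:=(1-P)u$ and $W(t):=\sup_{T\leq s\leq t}s^\gamma\|u(s)\|_X$. Lemma~\ref{lem:el}(a) gives
\begin{equation}\label{eq:z}
\|z(t)\|_X\leq\e^{-\delta(t-T)}\|u(T)\|_X+Ct^{-1-\gamma}(W(t)+B).
\end{equation}
Further, $(Pu)'+t^{-1}M_\omega Pu=f_1$, where $f_1:=P(f-t^{-1}L_\omega z)$. By \eqref{eq:z},
\begin{equation}\label{eq:f1}
\int_T^ts^\gamma\|f_1\|\dd s\leq C\bigl(T^{\gamma-1}\|u(T)\|_X+T^{-1/2}W(t)+B\bigr).
\end{equation}
By Lemma~\ref{lem:M}, the propagator $(s/t)^{M_\omega}$ has norm at most $C(s/t)^\gamma$ for $s\leq t$. Hence
\[
W(t)\leq C(T^\gamma\|u(T)\|_X+B)+CT^{-1/2}W(t),
\]
and (i) follows for large $T_*$. Assertion (ii) follows from $(t^\mu\phi_\omega^*(u))'=t^\mu\phi_\omega^*(f_1)$, \eqref{eq:f1} and (i).

Let $B=0$. Then $z=O(t^{-\gamma-1})$ and $f_1=O(t^{-\gamma-3/2})$, so $\phi^*_\omega(u)=\alpha t^{-\mu}+O(t^{-\gamma-1/2})$. The coefficients of $Pu$ other than those of $\phi$ and its conjugate belong to eigenvalues with real part greater than $\gamma$. They are therefore $O(t^{-\gamma-\eps_0})$ for some $\eps_0\in(0,1/2)$. This proves the bound for $u-u_*$.

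By \eqref{eq:psi} we have $Pz_*=0$ and $(A-1)z_*=-t^{-1}(1-P)L_\omega u_*$. Here we used that $\chi\,\omega\cdot\nH u_*\in E$, and that $P$ is the vertical average on the modes $|k|=1$. Thus
\[
(z-z_*)'+(A-1)(z-z_*)=(1-P)\bigl(f-t^{-1}L_\omega(u-u_*)\bigr)-z_*'=O(t^{-1-\gamma-\eps_0})
\]
in $Y$. Lemma~\ref{lem:el}(a) completes the proof.
\end{proof}

Let $v$ be slow. Since $F(U)$ does not depend on $x$, the function $\eta'+A\eta$ is the part with zero horizontal mean of
\begin{equation}\label{eq:Feta}
F(v)-F(U)=\int_0^1DF(U+s\eta)\eta\dd s .
\end{equation}
By \eqref{eq:m1}, Proposition~\ref{prop:poly} and Lemma~\ref{lem:F},
\begin{equation}\label{eq:DF}
DF(U+s\eta)=-t^{-1}L_\omega+O(t^{-3/2})\qquad\text{in }\mathcal L(X,Y),
\end{equation}
locally uniformly in the data. So Lemma~\ref{lem:lev} applies to $u=\e^t\eta$ with $B=0$. For generic $\omega$ it defines an amplitude $\alpha=\alpha(v_0)$.

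\begin{prop}[Rates of the eddies]\label{prop:rates}
Every slow solution satisfies the upper bound of Theorem~\ref{thm:D}. If $\omega$ is generic and $\alpha(v_0)\neq0$, then all two-sided bounds of Theorem~\ref{thm:D} hold.
\end{prop}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:lev}(i) and Proposition~\ref{prop:exp} with $\nu=\gamma$. The rates of $v$ and $\nabla v$ follow from Theorem~\ref{thm:C}(i). By interpolation with the upper bounds in $\rL^\infty$, it suffices to prove the other lower bounds in $\rL^2$.

The one for $\nH v$ is immediate from Lemma~\ref{lem:lev}(iii). The function
\[
\dvH\bigl((1+\omega\otimes\omega)[u_*]\bigr)=2(k\cdot\omega)(k^\perp\cdot\omega)\,\Re\bigl(\ii\alpha t^{-\mu}(z_\atm-z_\ocn)\e^{\ii k\cdot x}\bigr)
\]
has $\rL^2$-norm $\asymp t^{-\gamma}$. By Lemma~\ref{lem:lev}(iii), \eqref{eq:mpi}, \eqref{eq:m1} and $\|r\|_{\rL^\infty}\leq Ct^{-2}$, we have in $\rL^2$
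\[
\e^tw=w(z_*)+o(t^{-1-\gamma}),\qquad
\e^t\nH\pi=-t^{-1}\chi\,Q\bigl((1+\omega\otimes\omega)[u_*]\bigr)+o(t^{-1-\gamma}).
\]
By the preceding formula, both leading terms have norm $\asymp t^{-1-\gamma}$.
\end{proof}

\subsection{Genericity}

It remains to show that generic data have a generic direction and a nonzero amplitude. We compare a slow solution $v$ with nearby solutions $\tilde v$, whose associated quantities carry a tilde, and we put $d:=\tilde v-v$.

\begin{lem}[Stability of slow solutions]\label{lem:diff}
Let $v_0\in V^0$ be slow and $0<\eps<1$. There are a ball $\mathcal O\subset V^0$ around $v_0$ and constants $T_*,C$ such that
\[
\|d(t)\|_X\leq C\,(T/t)^{1-\eps}\|d(T)\|_X\qquad\text{for all }\tilde v_0\in\mathcal O\text{ and }t\geq T\geq T_* .
\]
\end{lem}

\begin{proof}
We have
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|d\|^2+a(d,d)+p_s\bigl\langle(g([\tilde v])-g([v]))\cdot[d]\bigr\rangle=-b(d,v,d)\leq Ct^{-2}\|d\|_V^2 .
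\]
By \eqref{eq:m1} and Proposition~\ref{prop:poly}, both $|[v]|$ and $|[\tilde v]|$ are at least $(1-\eps/3)/(\beta t)$ pointwise for large $t$. By \eqref{eq:mono}, the interface term is then at least $(1-\eps/3)\,p_s(\beta t)^{-1}\|[d]\|_{\rL^2}^2$. Since $\|\chi\xi\|^2=p_s|\xi|^2/\beta$ and $\|(1-\Pi)d\|_V^2\leq Ca(d,d)$, we also have
\[
p_s\beta^{-1}\|[d]\|_{\rL^2}^2\geq(1-\eps/3)\|d\|^2-C_\eps\,a(d,d).
\]
For large $t$ it follows that
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|d\|^2+\tfrac12a(d,d)+(1-\eps)\,t^{-1}\|d\|^2\leq0 .
\]
This gives the claimed decay in $H$, and also in $V$ at some time in every unit interval. For $t\geq T+2$ the claim follows from Corollary~\ref{cor:small}. On $[T,T+2]$ it follows from Duhamel's formula and $\|F(\tilde v)-F(v)\|_Y\leq Ct^{-1}\|d\|_X$.
\end{proof}

\begin{lem}[The direction varies]\label{lem:dir}
The map $v_0\mapsto\omega$ is not constant on any ball of slow data.
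\end{lem}

\begin{proof}
Suppose that it is constant near $v_0$. By \eqref{eq:mpi},
\[
n'=-\beta\,\frac{1-n\otimes n}{|m|}\,\bigl\langle g(m+[r])-g(m)\bigr\rangle .
\]
Recall that $|m|\asymp t^{-1}$ and $\|r\|_X\leq Ct^{-2}$, locally uniformly in the data. The matrix factor has size $O(t)$ and Lipschitz constant $O(t^2)$ in $m$. The average has size $O(t^{-3})$, and Lipschitz constants $O(t^{-2})$ in $m$ and $O(t^{-1})$ in $r\in X$. Therefore
\[
|\tilde n'-n'|\leq C\bigl(\|\tilde r-r\|_X+t^{-1}|\tilde m-m|\bigr).
\]
By Lemma~\ref{lem:diff} with $\eps=1/2$ and Lemma~\ref{lem:el}(a), the right-hand side is at most
\[
C\bigl(\e^{-\lambda_1(t-T)/2}+T^{1/2}t^{-3/2}\bigr)\|d(T)\|_X .
\]
Integrate over $(T,\infty)$ and use $\tilde\omega=\omega$. We obtain $|\tilde n(T)-n(T)|\leq C\|d(T)\|_X$, with $C$ independent of $T$ and $\tilde v_0$.

Now take $\tilde v_0=v_0+su_0$ with $u_0\in V^0$, divide by $s$ and let $s\to0$. For $f=DS_T(v_0)u_0$ this gives
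\[
|m(T)|^{-1}\,\bigl|n(T)^\perp\cdot[\Pi f]\bigr|\leq C\|f\|_X .
\]
By Proposition~\ref{prop:dense} the inequality holds for all $f\in X^0$. The choice $f=\chi\,n(T)^\perp$ yields $|m(T)|^{-1}\leq C$, which is false for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:dir}, $\omega$ maps every ball of slow data onto a nontrivial arc. By Theorem~\ref{thm:C} and Lemma~\ref{lem:M}, the set $\mathcal G$ of slow data with generic $\omega$ is therefore open and dense in $V^0$.

By Lemma~\ref{lem:lev}(i) and (ii), $\alpha$ is on $\mathcal G$ the locally uniform limit of the continuous functions $T^\mu\e^T\phi_\omega^*(v(T))$. Hence $\{\alpha\neq0\}$ is open. In view of Proposition~\ref{prop:rates}, it remains to show that this set is dense in $\mathcal G$.

Suppose that $\alpha=0$ on a ball around $v_0\in\mathcal G$. By Lemma~\ref{lem:lev}(iii) there is $\eps\in(0,1)$ with
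\begin{equation}\label{eq:better}
\|\eta(t)\|_X\leq Ct^{-\gamma-3\eps}\e^{-t}
\end{equation}
for large $t$. Shrink the ball so that $|\tilde\gamma-\gamma|\leq\eps$ and Lemma~\ref{lem:diff} holds on it. The difference of the expressions \eqref{eq:Feta} for $\tilde v$ and $v$ is
\[
\int_0^1DF(\tilde U+s\tilde\eta)(\tilde\eta-\eta)\dd s+\int_0^1\bigl(DF(\tilde U+s\tilde\eta)-DF(U+s\eta)\bigr)\eta\dd s .
\]
For $t\geq T$ the second integral is bounded in $Y$ by
\[
C\|d\|_X\|\eta\|_X\leq CT\|d(T)\|_X\,t^{-1-\tilde\gamma-\eps}\e^{-t}.
\]
By \eqref{eq:DF}, Lemma~\ref{lem:lev} thus applies to $u=\e^t(\tilde\eta-\eta)$, with direction $\tilde\omega$ and $B=CT\|d(T)\|_X$. The amplitude of $u$ vanishes, because $\tilde\alpha=0$ and because of \eqref{eq:better}. Lemma~\ref{lem:lev}(ii) gives
\[
|\phi^*_{\tilde\omega}(d(T))|\leq C\bigl(T^{-1/2}+T\e^{-T}\bigr)\|d(T)\|_X ,
\]
with $C$ independent of $T$ and $\tilde v_0$. We linearize as in Lemma~\ref{lem:dir} and apply Proposition~\ref{prop:dense}. It follows that $|\phi_\omega^*(f)|\leq CT^{-1/2}\|f\|_X$ for all $f\in X^0$ and all large $T$. This is impossible for $f=\Re\phi$.
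\end{proof}

\subsection{The $\rL^p$-$\rL^q$-scale and examples}

Let $1<q\leq p<\infty$ and $1/p+1/q\leq\nu\leq1$. Consider a datum in $\rB^{2(\nu-1/p)}_{qp}$ with $\dvH\bar v_0=0$ which satisfies \eqref{eq:bc} whenever the traces exist. By \cite[Theorem 3.1 and Remark 3.2(ii)]{BBHZ25} it generates a unique global solution in the time-weighted class $\rH^{1,p}_\nu(0,T;\rL^q)\cap\rL^p_\nu(0,T;\rH^{2,q})$.

\begin{cor}[Decay on the full scale]\label{cor:pq}
After any positive time, each of these solutions is a solution in the sense of Theorem~\ref{thm:A}. Hence the decay estimates of Theorems~\ref{thm:B} and~\ref{thm:D} and the alternative of Theorem~\ref{thm:C} apply to it from that time on. In particular, $v-c=O(t^{-1})$ and $v-\Pi v=O(t^{-2})$ in $\rH^{2,q}$ and in $\rB^{2(\nu-1/p)}_{qp}$.
\end{cor}

\begin{proof}
Note that $p\geq2$, so the first claim is clear for $q\geq2$. For $q<2$ define $\tilde q\in(q,2]$ by $1-1/\tilde q=\min\{\frac12,\frac32(1-1/q)\}$. Then $\rH^{2,q}\hookrightarrow\rB^{2/q}_{\tilde qp}$. For almost every $s>0$, $v(s)$ lies in $\rH^{2,q}$ and satisfies \eqref{eq:bc}. It thus generates a solution with exponents $(p,\tilde q)$ and weight $1/p+1/q$. This solution belongs to the $(p,q)$-class with the same weight, and so it coincides with $v$. Finitely many such steps lead to $q=2$. The last claim holds because $\rC^2(\overline\Omega)$ embeds into both spaces.
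\end{proof}

\begin{exa}[Every direction occurs]
Let $v_0=\chi m_0$ with $m_0\neq0$ small. Then $\rho(0)=0$, and $\|v(t)\|_X\leq2\|\Pi v(t)\|\leq2\|v_0\|$ whenever $\rho(t)<1$. The first inequality in \eqref{eq:cone} therefore shows that $\rho<1$ for all $t\geq1$, and $v_0$ is slow. The solution does not depend on $x$, so rotating $m_0$ rotates $\omega$. Thus all directions occur. By continuity, $\gamma(\omega)$ takes arbitrarily small values on the dense set of Theorem~\ref{thm:D}. Consequently no power of $t$ in Theorem~\ref{thm:B} can be improved.
\end{exa}

\begin{exa}[The waiting time is necessary]
For $K>0$ the field $v=K\e^{-t}(0,\cos x_1)$, taken in both layers, is a fast solution with $[v]=0$. Its size at time $\frac12\log K$ is $K^{1/2}$. Hence the logarithmic growth of $T_0$ in Theorem~\ref{thm:B} cannot be avoided.
\end{exa}

\begin{thebibliography}{99}

\bibitem{Ang90} S.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

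\bibitem{ADLO14} W.~Arendt, D.~Dier, H.~Laasri and E.~M.~Ouhabaz, \emph{Maximal regularity for evolution equations governed by non-autonomous forms}, Adv. Differential Equations \textbf{19} (2014), 1043--1066; arXiv:1303.1166.

\bibitem{BT73} C.~Bardos and L.~Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. \textbf{50} (1973), 10--25.

\bibitem{Bin25} T.~Binz, \emph{The Ekman spiral in primitive equations with wind-driven boundary conditions and Coriolis force}, arXiv:2507.20031.

\bibitem{Bin26} T.~Binz, \emph{Long-term behaviour of the CAO-system: Optimal polynomial $H^1$-convergence to degenerate equilibria}, arXiv:2609.08664.

\bibitem{BBHZ25} T.~Binz, F.~Brandt, M.~Hieber and T.~Z\"ochling, \emph{Global strong well-posedness of the CAO-problem introduced by Lions, Temam and Wang}, arXiv:2505.11952.

\bibitem{CT07} C.~Cao and E.~S.~Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. \textbf{166} (2007), 245--267.

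\bibitem{FS84} C.~Foias and J.-C.~Saut, \emph{Asymptotic behavior, as $t\to+\infty$, of solutions of Navier--Stokes equations and nonlinear spectral manifolds}, Indiana Univ. Math. J. \textbf{33} (1984), 459--477.

\bibitem{FK64} H.~Fujita and T.~Kato, \emph{On the Navier--Stokes initial value problem I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{GGH14} M.~Ghisi, M.~Gobbino and A.~Haraux, \emph{A description of all possible decay rates for solutions of some semilinear parabolic equations}, arXiv:1402.5355.

\bibitem{GGH16} M.~Ghisi, M.~Gobbino and A.~Haraux, \emph{A concrete realization of the slow-fast alternative for a semilinear heat equation with homogeneous Neumann boundary conditions}, arXiv:1607.06426.

\bibitem{GT01} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Gri67} P.~Grisvard, \emph{Caract\'erisation de quelques espaces d'interpolation}, Arch. Rational Mech. Anal. \textbf{25} (1967), 40--63.

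\bibitem{Hen81} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HK16} M.~Hieber and T.~Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces}, Arch. Rational Mech. Anal. \textbf{221} (2016), 1077--1115.

\bibitem{Irw70} M.~C.~Irwin, \emph{On the stable manifold theorem}, Bull. London Math. Soc. \textbf{2} (1970), 196--198.

\bibitem{LTW93} J.-L.~Lions, R.~Temam and S.~Wang, \emph{Models for the coupled atmosphere and ocean (CAO I, II)}, Comput. Mech. Adv. \textbf{1} (1993).

\bibitem{LTW95} J.-L.~Lions, R.~Temam and S.~Wang, \emph{Mathematical theory for the coupled atmosphere-ocean models (CAO III)}, J. Math. Pures Appl. \textbf{74} (1995), 105--163.

\bibitem{Zoe26} T.~Z\"ochling, \emph{The compressible-incompressible CAO problem introduced by Lions, Temam and Wang}, arXiv:2611.25772.

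\end{thebibliography}

\end{document}
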